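\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hmargin=2.2cm, vmargin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}
\newtheorem*{rmk}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{The consistent maximal displacement of branching Brownian motion without second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Roberts proved three theorems describing how closely a particle of a branching Brownian motion can follow the line $\sqrt2t$: survival above a curve beyond Jaffuel's critical barrier, tail bounds for the consistent maximal displacement, and its almost sure fluctuations. We derive all three from one barrier estimate, which is proved by differentiating two explicit functions. The same estimate shows that the second-order constant in Roberts' curve cannot be improved.
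\end{abstract}

\section{Introduction}

In a standard branching Brownian motion (BBM), particles move on the real line as independent Brownian motions, and each splits in two at rate $1$. Initially there is a single particle, at $0$. We write $N(t)$ for the population at time $t$, and $X_v(s)$, $s\le t$, for the ancestral path of $v\in N(t)$. The highest particle has asymptotic speed $\sqrt2$, and at a given large time $t$ it lags behind $\sqrt2t$ only by order $\log t$ \cite{bramson}. Keeping a whole path close to this line is harder, and the best achievable lag is of order $t^{1/3}$.

One way to measure this lag is to fix a curve $f$ and consider
\[S(f,t)=\{\exists v\in N(t): X_v(s)>f(s)\ \ \forall s\le t\},\qquad \nu(f)=\P\Big(\bigcap_{t\ge0}S(f,t)\Big).\]
Working with branching random walks, Jaffuel \cite{jaffuel} showed that for $f(t)=\sqrt2t-At^{1/3}-1$ the positivity of $\nu(f)$ has a threshold, which in our setting is $A_c=3^{4/3}\pi^{2/3}2^{-7/6}$. Another way is to fix the time and study the consistent maximal displacement
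\[\Lambda(t)=\min_{v\in N(t)}\ \sup_{s\le t}\,\{\sqrt2s-X_v(s)\}.\]
Its leading order $a_ct^{1/3}$, where $a_c=3^{1/3}\pi^{2/3}2^{-1/2}$, was found for branching random walks by Fang and Zeitouni \cite{fz} and by Faraud, Hu and Shi \cite{fhs}.

Roberts \cite{roberts} refined both results. The purpose of this article is to give short proofs of his three main theorems, which are as follows.

\begin{thm}\label{curve}
If $g(t)=\sqrt2t-A_ct^{1/3}+\dfrac{A_ct^{1/3}}{\log^2(t+e)}-1$, then $\nu(g)>0$.
\end{thm}

\begin{thm}\label{tail}
There are constants $c_1,c_2>0$ such that, whenever $1\le z\le a_ct^{1/3}/2$,
\[c_1ze^{-\sqrt2z}\le\P(\Lambda(t)\le a_ct^{1/3}-z)\le c_2ze^{-\sqrt2z}.\]
\end{thm}

\begin{thm}\label{fluct}
With probability one,
\[\limsup_{t\to\infty}\frac{\Lambda(t)-a_ct^{1/3}}{\log t}=0\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{\Lambda(t)-a_ct^{1/3}}{\log t}=-\frac1{3\sqrt2}.\]
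\end{thm}

\begin{rmks}
The closest earlier work, besides \cite{roberts}, is that of Berestycki, Berestycki and Schweinsberg \cite{bbs}, whose survival estimate for BBM with absorption contains Theorem \ref{tail}. Both papers establish sharp estimates for Brownian motion in a curved tube, and then compute two moments of the number of particles reaching its top. They pass from this to survival by an embedded Galton--Watson process, introduced in \cite{bbs}, whose supercriticality comes from a limit theorem of Neveu \cite{neveu}. The same scheme underlies the more recent work \cite{blms}. In \cite{roberts}, Theorems \ref{curve} and \ref{fluct} each need a further second moment calculation. Maillard and Schweinsberg \cite{ms} proved that $\Lambda(t)-a_ct^{1/3}$ converges in law, using a continuous-state branching limit; we do not recover that result.

Our proofs need none of these steps. They rest on the observation that the errors made by using the function $L\sin(\pi y/L)$ in a tube of slowly varying width $L$ are absorbed by adding or subtracting a constant. This gives an explicit subsolution and supersolution of the FKPP equation, whose values are comparable. Theorems \ref{curve} and \ref{tail} then need only It\^o's formula and the Markov property. For Theorem \ref{fluct} we use the conditional Borel--Cantelli lemma, with a filtration indexed by the depth of the barrier.

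Several ingredients are borrowed. The tube of width $a_c(t-s)^{1/3}$ goes back to Kesten \cite{kesten}, and the differential equation linking a general barrier to its tube is Jaffuel's \cite{jaffuel}. Sine weights in moving tubes appear in \cite{bbs,hr,ms}, and products over particles in \cite{mckean,neveu}. B\'erard and Gou\'er\'e \cite{bg}, following Derrida and Simon \cite{ds}, used sub- and supersolutions to estimate survival probabilities for a linear barrier; see \cite{allwright,hnrr} for related comparison arguments with moving boundaries. The choice of tube for Theorem \ref{curve} and the branching argument in Lemma \ref{limsup} come from \cite{roberts}.

The question of a converse to Theorem \ref{curve} was left open in \cite{roberts}. Proposition \ref{sharp} shows that multiplying the term $A_ct^{1/3}/\log^2(t+e)$ by any constant greater than $1$ makes $\nu$ vanish. We do not know of an earlier proof of this.
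\end{rmks}

\subsection{Layout of the article}
Section \ref{est} contains the barrier estimate. Theorems \ref{curve}, \ref{tail} and \ref{fluct} are deduced in Sections \ref{curve_proof}, \ref{tail_proof} and \ref{fluct_proof} respectively. A reader interested only in Theorem \ref{tail} needs just Sections \ref{est} and \ref{tail_proof}.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. A subscript indicates a parameter on which the constants may depend. Set
\[\kappa=\frac{\pi^2}{2\sqrt2},\qquad a=a_c=(3\kappa)^{1/3},\qquad \alpha=\tfrac23A_c=(6\kappa)^{1/3},\qquad K=100.\]
We say that two continuously differentiable functions $f,L:[0,t]\to\R$ satisfy assumption (H) if
\[L\ge2K,\qquad |L'|\le\frac{12\kappa}{L^2},\qquad (f+L)'=\sqrt2-\frac{\kappa}{L^2}.\tag{H}\]
The numbers $12$ and $100$ are merely convenient. We think of $f$ and $f+L$ as the bottom and top of a tube.

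\section{A barrier estimate}\label{est}

In the following result, $x$ and $z$ are the distances from the initial particle to the bottom and to the top of the tube.

\begin{prop}\label{main}
Assume (H), and suppose that $x:=-f(0)\ge K$ and $z:=f(0)+L(0)\ge0$. Then
\[\P(S(f,t))\gtrsim\min(x,z+1)\,e^{-\sqrt2z}.\]
If in addition $L(t)=2K$, then
\[\P(S(f,t))\lesssim\min(x,z+1)\,e^{-\sqrt2z}.\]
\end{prop}

We first prove the form of the classical comparison principle that we need. For a $C^{1,2}$ function $w(s,\xi)$ on $[0,t]\times\R$, let
\[\G w=\partial_sw+\tfrac12\partial_\xi^2w+w.\]

\begin{lem}\label{comp}
Let $f\le b$ be continuous functions on $[0,t]$ with $f(0)<0<b(0)$, and let $D$ be the closed region between their graphs.
\begin{enumerate}[(i)]
\item If $w\le1$ and $\G w\ge w^2$ on $D$, and $w\le0$ on both graphs, then $\P(S(f,t))\ge w(0,0)$.
\item If $w\ge0$ and $\G w\le0$ on $D$, $w\ge1$ on the graph of $b$, and $b(t)=f(t)$, then $\P(S(f,t))\le w(0,0)$.
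\end{enumerate}
\end{lem}

\begin{proof}
Freeze each particle when it first touches either graph, so that it no longer moves or splits. Give an unfrozen particle $v$ the weight $w_v=w(s,X_v(s))$ at time $s$, and let a frozen particle keep the weight it had on freezing. Define
\[\Pi_s=\prod_v(1-w_v),\qquad \Sigma_s=\sum_vw_v,\]
where $v$ runs over all particles present at time $s$, frozen or not. A split of $v$ replaces the factor $1-w_v$ by its square, and the term $w_v$ by $2w_v$. By It\^o's formula, $\Pi$ and $\Sigma$ therefore differ by local martingales from the time integrals of
\[-\sum_{v\text{ unfrozen}}(\G w-w^2)(s,X_v(s))\prod_{v'\ne v}(1-w_{v'})\qquad\text{and}\qquad\sum_{v\text{ unfrozen}}\G w(s,X_v(s))\]
respectively. Thus $\Pi$ in case (i), and $\Sigma$ in case (ii), is a non-negative local supermartingale, and hence a supermartingale.

In case (i), if $S(f,t)$ fails then every particle is frozen by time $t$, and so $\Pi_t\ge1$. Hence $1-\P(S(f,t))\le\E[\Pi_t]\le1-w(0,0)$. In case (ii), a path that stays above $f$ must touch $b$ by time $t$, so $\Sigma_t\ge1$ on $S(f,t)$. Hence $\P(S(f,t))\le\E[\Sigma_t]\le w(0,0)$.
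\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We use the depth coordinate $y=f(s)+L(s)-\xi\pm K$, with a sign to be chosen. If $w(s,\xi)=e^{-\sqrt2y}h(s,y)$, then the last part of (H) gives
\[\G w=e^{-\sqrt2y}\A h,\qquad\text{where}\qquad \A h=\partial_sh+\tfrac12\partial_y^2h+\frac\kappa{L^2}\big(\sqrt2h-\partial_yh\big).\]
Let $\theta=\pi y/L(s)$ and $\phi(s,y)=L(s)\sin\theta$, and note that
\begin{equation}\label{sine}
2\min(y,L-y)\le\phi\le\pi\min(y,L-y)\qquad\text{for }0\le y\le L.
\end{equation}
Since $\sqrt2\kappa=\pi^2/2$, two of the terms in $\A\phi$ cancel. For $-K\le y\le L+K$ we have $|\theta|\le3\pi/2<5$, so
\[|\A\phi|=\Big|L'(\sin\theta-\theta\cos\theta)-\frac{\pi\kappa}{L^2}\cos\theta\Big|\le\frac{(72+\pi)\kappa}{L^2}\le\frac{\sqrt2K\kappa}{L^2}.\]
The right-hand side is $\A$ applied to the constant function $K$. In this range of $y$, therefore,
\begin{equation}\label{key}
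\A(\phi-K)\le0\le\A(\phi+K).
\end{equation}

\emph{Upper bound.} We may assume that $z>2K$, since otherwise the claimed bound is of constant order. Take
\[y=f+L-\xi-K,\qquad b=f+L-2K,\qquad w=e^{-\sqrt2(y-K)}(\phi-K).\]
Then $b(t)=f(t)$ and $D=\{K\le y\le L-K\}$. On $D$ we have $\G w\le0$ by (\ref{key}), and $\phi\ge2K$ by (\ref{sine}). Thus $w\ge0$ on $D$, and $w\ge1$ on the graph of $b$, where $y=K$. At the origin $y=z-K$ and $L-y=x+K\le2x$, so Lemma \ref{comp}(ii) and (\ref{sine}) give
\[\P(S(f,t))\le \pi\min(z,2x)\,e^{-\sqrt2(z-2K)}.\]

\emph{Lower bound.} We add one convex term to pay for the nonlinearity. For a small $\delta>0$, take
\[y=f+L-\xi+K,\qquad b=f+L+2K,\qquad w=\delta e^{-\sqrt2y}\big(\phi+K+e^{-y-K}\big).\]
Now $D=\{-K\le y\le L+K\}$. On both graphs $\phi=-L\sin(\pi K/L)\le-2K$, so $w\le0$ there. Using (\ref{key}), together with $\A e^{-y}\ge\frac12e^{-y}$ and $|\phi|\le\pi|y|$, we find that on $D$
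\[\G w\ge\tfrac12\delta e^{-K}e^{-(\sqrt2+1)y}\qquad\text{and}\qquad w^2\le\delta^2(\pi|y|+K+1)^2e^{-2\sqrt2y}.\]
Since $2\sqrt2>\sqrt2+1$ and $y\ge-K$, there is an absolute constant $\delta>0$ for which $\G w\ge w^2$ and $w\le1$ on $D$. At the origin $y=z+K$ and $L-y=x-K\ge0$, so $\phi+K\ge\min(x,z+1)$ by (\ref{sine}). Lemma \ref{comp}(i) gives
\[\P(S(f,t))\ge\delta\min(x,z+1)\,e^{-\sqrt2(z+K)}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{curve}}\label{curve_proof}

It is enough to find a tube that satisfies (H) at all large times and lies above $g$. For $\gamma\ge1$, put
\[\ell(s)=\frac1{\log(s+e)},\qquad F(s)=A_cs^{1/3}\big(1-\gamma\ell(s)^2\big)+1,\qquad g_\gamma(s)=\sqrt2s-F(s),\]
so that $g=g_1$. Since $s\ell'=-\ell^2+O(1/s)$ as $s\to\infty$,
\begin{equation}\label{Fprime}
\frac{s^{2/3}}\alpha F'=\frac12-\frac\gamma2\ell^2+3\gamma\ell^3+O(1/s).
\end{equation}
If we write $L(s)=\alpha s^{1/3}(1+\eta(s))$, then $\alpha^3=6\kappa$ gives
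\begin{equation}\label{Lprime}
\frac{s^{2/3}}\alpha\Big(L'+\frac\kappa{L^2}\Big)=s\eta'+\frac{1+\eta}3+\frac1{6(1+\eta)^2}=\frac12+s\eta'+Q(\eta),\qquad Q(\eta):=\frac{\eta^2(3+2\eta)}{6(1+\eta)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{curve}]
Take $\gamma=1$ and $\eta=\ell$. As $Q(\ell)\le\ell^2/2$, the quantity (\ref{Fprime}) exceeds (\ref{Lprime}) by at least $3\ell^3+O(1/s)$. Also $L\to\infty$ and $L^2L'\to2\kappa$. So there is an $r$ such that on $[r,\infty)$,
\[L'+\kappa/L^2\le F',\qquad L\ge2K,\qquad |L'|\le12\kappa/L^2.\]
Define $f$ on $[r,\infty)$ by $f(r)=g(r)$ and $f'=\sqrt2-L'-\kappa/L^2$. Then $f\ge g$, and (H) holds from time $r$ onwards.

With positive probability the initial particle does not split by time $r$, stays above $g$ on $[0,r]$, and is above $f(r)+L(r)$ at time $r$. Given this, Proposition \ref{main} with $z=0$ and monotonicity in the starting point bound the probability of $S(g,t)$ below, uniformly in $t>r$. These events decrease in $t$, so $\nu(g)>0$.
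\end{proof}

The other half of Proposition \ref{main} gives a converse, which is not used later.

\begin{prop}\label{sharp}
If $\gamma>1$, then $\nu(g_\gamma)=0$.
\end{prop}

\begin{proof}
Fix $\gamma_0\in(1,\gamma)$ and let $r$ be large. Solve $L'=F'-\kappa/L^2$ from $L(r)=2\alpha r^{1/3}$, stopping if $L$ reaches $2K$. By (\ref{Fprime}) and (\ref{Lprime}),
\[s\eta'\le-Q(\eta)-\frac{\gamma_0}{2\log^2s},\]
so $\eta$ decreases from $\eta(r)=1$. Suppose that $L$ never reaches $2K$. Then $\eta>-1$ throughout, so $\int_r^\infty Q(\eta)\,ds/s<\infty$, which forces $\eta\downarrow0$. The positive function $\psi=\eta\log s$ then satisfies
\[(s\log s)\,\psi'\le\psi-\big(\tfrac12+o(1)\big)\psi^2-\frac{\gamma_0}2\le\frac{1-\gamma_0}2+o(1).\]
This implies $\psi\to-\infty$, a contradiction. Hence $L$ reaches $2K$ at some time $r+t$.

On $[r,r+t]$ we have $0\le F'\le\frac12\alpha s^{-2/3}$ and $L\le2\alpha s^{1/3}$, so $|L^2L'|\le12\kappa$. Thus $f(s)=\sqrt2s-F(r+s)$ and $L(r+s)$ satisfy (H) on $[0,t]$. Since $F$ is eventually increasing and tends to infinity, $f\le g_\gamma$ and $F(r)\ge K$ for large $r$. Proposition \ref{main} gives $\nu(g_\gamma)\lesssim(z+1)e^{-\sqrt2z}$, where $z=L(r)-F(r)\ge\frac12\alpha r^{1/3}-1$. Now let $r\to\infty$.
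\end{proof}

\section{Proof of Theorem \ref{tail}}\label{tail_proof}

For a straight barrier the tube is explicit. Let
\[f(s)=\sqrt2s-x,\qquad L_t(s)=\big((2K)^3+3\kappa(t-s)\big)^{1/3}.\]
Then $L_t'=-\kappa/L_t^2$ and $L_t(t)=2K$, so (H) holds. Also $S(f,t)=\{\Lambda(t)<x\}$ and $0\le L_t(0)-at^{1/3}\le2K$. Proposition \ref{main} therefore gives
\begin{equation}\label{line}
\P(\Lambda(t)<x)\asymp\min\big(x,\,1+at^{1/3}-x\big)\,e^{-\sqrt2(at^{1/3}-x)}\qquad\text{for }K\le x\le at^{1/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tail}]
Put $x=at^{1/3}-z$, so that $x\ge z\ge1$. The maximum over $[0,t]$ of a Brownian motion with drift has no atoms, so neither has $\Lambda(t)$. If $x\ge K$, the theorem is thus (\ref{line}). If $x<K$, then $1\le z\le K$ and $t\le(2K/a)^3$. In that case $ze^{-\sqrt2z}\asymp1$, while $\P(\Lambda(t)\le x)$ lies between $\P(\Lambda((2K/a)^3)\le1)>0$ and $1$.
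\end{proof}

\section{Proof of Theorem \ref{fluct}}\label{fluct_proof}

For $x>0$ let $t_x=(x/a)^3$, and for integers $n$ let $R_n=\Lambda(t_n)-n$. Since $\Lambda$ is non-decreasing,
\[R_n-1\le\Lambda(t)-at^{1/3}\le R_{n+1}+1\qquad\text{for }t\in[t_n,t_{n+1}].\]
As $\log t_n\sim3\log n$, the theorem is equivalent to the almost sure identities
\[\limsup_{n\to\infty}\frac{R_n}{\log n}=0,\qquad\liminf_{n\to\infty}\frac{R_n}{\log n}=-\frac1{\sqrt2}.\]
By (\ref{line}), there is a constant $c_0>0$ such that
\begin{equation}\label{czero}
\P(\Lambda(t_n)<n)\ge c_0\qquad\text{for all }n\ge K.
\end{equation}

Only the upper bound on the $\liminf$ needs a new idea. We lower the barrier in steps of a fixed size $k$, and at each step release the particles that the previous barrier absorbed. We show that particles released at early times have a good chance of keeping the process alive until time $t_n$. Asking them to do so for somewhat longer costs a factor of order $1/n$, and these factors have a divergent sum.

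\subsection{Bounds on the $\limsup$}

\begin{lem}\label{limsup}
Almost surely, $\limsup_nR_n/\log n=0$.
\end{lem}

\begin{proof}
Fix $\eps>0$. Theorem \ref{tail} gives $\P(R_n\le-\eps\log n)\to0$, so almost surely $R_n>-\eps\log n$ infinitely often.

For the other direction, recall the classical facts that, almost surely, $e^{-r}\#N(r)$ has a positive limit and $\max_{v\in N(r)}|X_v(r)|/r\to\sqrt2$. They imply that the event
\[B_r=\{\#N(r)\ge e^{r/2}\}\cap\{\sqrt2s-X_v(s)\le3r\ \ \forall v\in N(r),\ s\le r\}\]
occurs for all large $r$. Take $r=\eps\log n$. On $B_r$, we have $R_n\le3r$ as soon as one of the independent BBMs started by the particles of $N(r)$ realises the event in (\ref{czero}). Hence
\[\P\big(B_{\eps\log n}\cap\{R_n>3\eps\log n\}\big)\le(1-c_0)^{n^{\eps/2}}.\]
This is summable, so almost surely $R_n\le3\eps\log n$ for all large $n$.
\end{proof}

\subsection{A lower bound on the $\liminf$}

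\begin{lem}\label{liminf_low}
Almost surely, $\liminf_nR_n/\log n\ge-1/\sqrt2$.
\end{lem}

\begin{proof}
For $\eps\in(0,1)$ and large $n$, Theorem \ref{tail} gives $\P(R_n\le-\frac{1+\eps}{\sqrt2}\log n)\lesssim n^{-1-\eps}\log n$. Apply the Borel--Cantelli lemma.
\end{proof}

\subsection{An upper bound on the $\liminf$}

Fix $\eps\in(0,1/2)$. For integers $n>k$, let $G_{n,k}$ be the event that the path of some $v\in N(t_n)$ stays above $\sqrt2s-n$ on $[0,t_n]$ and touches $\sqrt2s-(n-k)$ during $[0,\eps t_n]$.

\begin{lem}\label{dip}
There is an integer $k=k(\eps)\ge K$ such that $\P(G_{n,k})\ge c_0/2$ for all large $n$.
\end{lem}

\begin{proof}
We show that raising the barrier by a bounded amount during $[0,\eps t_n]$ makes survival unlikely. Write $t=t_n$, $f(s)=\sqrt2s-n$ and $L=L_t$. For a constant $m>0$, set
\[d(s)=m\Big(1-\frac s{\eps t}\Big)_+^2,\qquad\tilde L=L-d,\qquad I(s)=\int_s^t\Big(\frac\kappa{\tilde L(u)^2}-\frac\kappa{L(u)^2}\Big)du,\qquad\tilde f=f+d+I.\]
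Then $(\tilde f+\tilde L)'=\sqrt2-\kappa/\tilde L^2$, and $(\tilde f,\tilde L)=(f,L)$ on $[\eps t,t]$. On $[0,\eps t]$, once $n$ is large in terms of $m$ and $\eps$, we have $n/2\le\tilde L\le L\le2n$ and $|d'|\le2m/(\eps t)\le\kappa/L^2$. So $\tilde f$ and $\tilde L$ satisfy (H). Moreover $\tilde L^{-2}-L^{-2}\asymp d/t$, whence
\[I(0)\asymp\eps m.\]
Since $\tilde f(0)+\tilde L(0)\ge I(0)$, the upper bound in Proposition \ref{main} lets us fix $m$ so that $\P(S(\tilde f,t))\le c_0/2$ for all large $n$. Then fix an integer $k\ge K$ such that $\tilde f-f\le m+I(0)\le k$ for all large $n$.

By (\ref{czero}), the event $S(f,t)\setminus S(\tilde f,t)$ has probability at least $c_0/2$. On this event some path stays above $f$ but meets $\tilde f$. It must do so before time $\eps t$, and therefore it touches $f+k$ before that time.
\end{proof}

Let $\Hc_x$ be the $\sigma$-field generated by the BBM in which particles are stopped on first touching the line $\sqrt2s-x$. These $\sigma$-fields increase with $x$, and $\{\Lambda(t)<x\}\in\Hc_x$ for every $t$. We use two standard results.
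\begin{itemize}
\item The branching property at a stopping line \cite{chauvin,neveu}: given $\Hc_x$, the descendants of the stopped particles form independent BBMs, started from the times and places of stopping.
\item L\'evy's Borel--Cantelli lemma \cite[Section 12.15]{williams}: if events $E_j$ are adapted to a filtration $(\mathcal F_j)$, then infinitely many of them occur almost surely on $\{\sum_j\P(E_j\mid\mathcal F_{j-1})=\infty\}$.
\end{itemize}

\begin{lem}\label{liminf_up}
Almost surely, $\liminf_{t\to\infty}(\Lambda(t)-at^{1/3})/\log t\le-1/(3\sqrt2)$.
\end{lem}

\begin{proof}
Take $k$ from Lemma \ref{dip}, and let
\[\beta=\frac{(1-\eps)^{2/3}}{\sqrt2},\qquad T_n=t_{n+\beta\log n},\qquad E_n=\{\Lambda(T_n)<n\}\in\Hc_n,\qquad q(u)=\P(\Lambda(u)<k).\]
By (\ref{line}), $q(u)\asymp_k\exp(-\sqrt2au^{1/3})$ for $u\ge t_k$. If $0\le\tau\le\eps t_n$ and $x\ge n$, then
\[\frac d{dx}\,a(t_x-\tau)^{1/3}=(1-\tau/t_x)^{-2/3}\le(1-\eps)^{-2/3},\]
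so $a(T_n-\tau)^{1/3}-a(t_n-\tau)^{1/3}\le\frac1{\sqrt2}\log n$. Hence there is $\delta=\delta(k)\in(0,1)$ such that, for large $n$,
\[q(T_n-\tau)\ge\frac\delta n\,q(t_n-\tau)\qquad\text{for all }\tau\in[0,\eps t_n].\]
Stop particles on the line $\sqrt2s-(n-k)$, and let $\tau_1,\tau_2,\dots$ be the hitting times of the finitely many particles stopped by time $\eps t_n$. By the branching property,
\begin{align}
\P(E_n\mid\Hc_{n-k})&\ge1-\prod_i\Big(1-\frac\delta n\,q(t_n-\tau_i)\Big)\notag\\
&\ge\frac\delta n\Big(1-\prod_i\big(1-q(t_n-\tau_i)\big)\Big)=\frac\delta n\,\P(G_{n,k}\mid\Hc_{n-k}).\label{cond}
\end{align}
The second inequality holds because $\lambda\mapsto1-\prod_i(1-\lambda q_i)$ is concave on $[0,1]$ when all $q_i\in[0,1]$.

Let $Y_j=\P(G_{jk,k}\mid\Hc_{(j-1)k})$. The averages $(\log J)^{-1}\sum_{j=2}^JY_j/j$ lie in $[0,1]$, and by Lemma \ref{dip} their means do not tend to $0$. By bounded convergence, $\sum_jY_j/j$ must diverge with positive probability. By (\ref{cond}) and L\'evy's lemma, infinitely many of the events $E_{jk}$ occur with positive probability. On $E_n$ we have $\Lambda(T_n)-aT_n^{1/3}<-\beta\log n$, and $\log T_n\sim3\log n$. Therefore
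\[p:=\P\Big(\liminf_{t\to\infty}\frac{\Lambda(t)-at^{1/3}}{\log t}>-\frac\beta3\Big)<1.\]

Finally, let $\sigma$ be the first branching time, and let $\Lambda_1,\Lambda_2$ be the independent copies of $\Lambda$ defined by the two subtrees born then. For $i=1,2$ we have $\Lambda(t)\le\Lambda(\sigma+t)\le\Lambda(\sigma)+\Lambda_i(t)$. The event defining $p$ thus implies the same event for both subtrees, so $p\le p^2$ and $p=0$. Letting $\eps\downarrow0$ completes the proof.
\end{proof}

Lemmas \ref{limsup}, \ref{liminf_low} and \ref{liminf_up} together give Theorem \ref{fluct}.

\begin{rmk}
Lemmas \ref{dip} and \ref{liminf_up} replace the last second moment calculation of \cite{roberts}. In the arXiv text, that calculation ends by using that the initial gap $\Delta_{s,t}(0)$ between the tops of two tubes is large for most pairs $s\le t$ in $[n,2n]$. As defined there, this gap equals $\frac1{3\sqrt2}\log(t/s)$ and is bounded, so that step appears to need an additional argument. The proof above does not rely on it.
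\end{rmk}

\end{document}
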